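\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\zz}{\mathbb Z}

\title{The metric Kan-Thurston theorem via products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leary's metric Kan-Thurston theorem associates to each simplicial complex
$X$ a locally CAT(0) cubical complex $T_X$ with an involution, such that
$T_X$ and the fixed point set have the homology of $X$ and the quotient has
the homotopy type of $X$. We give a short proof of the whole theorem,
including its assertions about naturality and dimension. Our $T_X$ is defined
in one step, as a subcomplex of a product, by conditions that each involve at
most two coordinates. Non-positive curvature and naturality can be read off
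from this description.
\end{abstract}

\maketitle

\section{Introduction}

Kan and Thurston \cite{KT} proved that every connected complex is the target
of a map from an aspherical complex that induces an isomorphism on homology
with all local coefficients. Versions that preserve finiteness were found by
Baumslag, Dyer and Heller \cite{BDH} and by Maunder \cite{Maunder}. Leary and
Nucinkis \cite{LN} showed that every connected complex is homotopy equivalent
to the orbit space of the classifying space for proper actions of some group.
In \cite{Leary}, Leary obtained both kinds of result from a single
construction with non-positively curved cubical complexes. We give a simpler
proof of his theorem.

We first fix some terminology; see \cite{BH} for background. Cube complexes
are made of unit cubes and carry the path metric. A cube complex is
\emph{cubical} if its cubes are embedded and any two that meet do so in a
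single common face. We call it \emph{flag} if all its vertex links are flag
simplicial complexes. A subcomplex is \emph{locally convex} if its link at
each of its vertices is a full subcomplex of the ambient link. It need not be
connected or non-empty; for example, any set of vertices is locally convex.
Inspection of links shows that products of flag complexes are flag, and that
if flag complexes are glued along a common locally convex subcomplex, then
the result is flag and any union of the pieces is locally convex in it. For
homotopy theory we give complexes the weak topology, which has the same
homotopy type as the metric one \cite{Dowker}.

\begin{theoremA}[Leary]
To each simplicial complex $X$ one can assign a locally CAT(0) cubical
complex $T_X$, a cellular isometric involution $\tau$ of $T_X$ and a map
$t_X:T_X\to X$ with $t_X\tau=t_X$, so that the following hold.
\begin{enumerate}
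\item For every local coefficient system on $X$, the map $t_X$ is a homology
isomorphism.
\item The induced map $T_X/\langle\tau\rangle\to X$ is a homotopy
equivalence.
\item For every local coefficient system on $X$, the restriction of $t_X$ to
the fixed point set $T_X^\tau$ is a homology isomorphism.
\item Simplicial maps $f:X\to Y$ that are injective on each simplex
functorially induce $\tau$-equivariant cubical maps $T_f:T_X\to T_Y$, with
$t_YT_f=ft_X$. If $f$ is injective, $T_f$ is an isometric embedding as a
totally geodesic subcomplex. If $f$ is locally injective, $T_f$ is a local
isometry and is injective on fundamental groups.
\item $T_X$ is finite when $X$ is finite, and $T_X=\bigcup T_{X_\alpha}$
whenever $X$ is a union of subcomplexes $X_\alpha$.
\item $\dim T_X^\tau=\dim X$. Also $\dim T_X=\dim X$ unless $\dim X=2$, when
$\dim T_X=3$.
\end{enumerate}
\end{theoremA}

Here $f$ is locally injective if it is injective on each simplex and on each
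vertex link. As in the proof in \cite{Leary}, a totally geodesic subcomplex
is a locally convex one with its own path metric; its inclusion is a local
isometry.

Leary builds $T_X$ one simplex at a time, using mapping cylinders. Alongside
it he builds an acyclic complex $U_X$ and a local isometry $T_X\to U_X$, and
the curvature, convexity and equivariance of all of these are carried through
the induction. The building blocks come from a study of CAT(0) polygons
tiled by squares, and infinite-dimensional complexes are treated using
hyperplanes. Kim's variant for duality groups \cite{Kim} is also an induction
over simplices.

We write $T_X$ down directly. The idea is that a subcomplex of a product is
automatically flag if it is cut out by conditions of the form `this
coordinate lies in $E$ or that coordinate lies in $E'$', with $E$ and $E'$
locally convex. A point of the barycentric subdivision of $X$ is supported on
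a non-empty chain of simplices. Being a chain is a condition on pairs of
coordinates. Being non-empty is not, but it can be enforced by conditions on
consecutive coordinates if each coordinate ranges over a triangle. We use an
acyclic flag complex in place of that triangle. One induction remains, a
two-line recursion that computes homology, fundamental group and dimension,
and no geometry enters it. The only polygon that we need is a pentagon cut
into five squares.

Several ingredients are borrowed. The recursion in
Proposition~\ref{prop:F} is a form of the one in \cite{BDH,Maunder,Leary}.
The presentation in Section~\ref{sec:B} is listed, without an involution, in
the last remark of \cite[Section~3]{Leary}. The use of a mapping torus in
Section~\ref{sec:A}, and the plan of enlarging copies of an acyclic complex
$A$ to a complex $A'$ with contractible quotient, are also Leary's. Sorting
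the vertices of a barycentric subdivision by dimension is standard in
hyperbolization \cite{DJ}. Other flag subcomplexes of products appear in
\cite{Davis,KV}. Our way of enforcing non-emptiness imitates the reduction of
SAT to 3-SAT, whose topology is studied in \cite{SW}. No result of these
papers is assumed.

Sections \ref{sec:B} and \ref{sec:A} construct the acyclic triangle.
Section~\ref{sec:prod} contains the lemma on products, and
Section~\ref{sec:main} proves Theorem~A. An appendix proves two routine facts
about cubical complexes, and states the two results on CAT(0) spaces that we
quote.

\section{An acyclic 2-complex}\label{sec:B}

Let $B$ be the presentation 2-complex with generators $x_i$ and relators
\[
R_i=x_i\,x_{i+1}\,x_{i+3}^{-1}\,x_{i+1}^{-1}\,x_{i+3}\qquad(i\in\zz/8).
\]
Write $v$ for its vertex and $m_i$ for the midpoint of the loop $x_i$. Cut
each pentagon into five squares by joining its centre to the midpoints of its
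sides. These squares are embedded, since adjacent sides of a pentagon carry
different generators.

\begin{proposition}\label{prop:B}
The square complex $B$ is acyclic and flag, and the loop $x_0$ is locally
convex. There is a cubical involution $\iota$ of $B$ that reflects $x_0$,
whose fixed point set is an arc $J$ from $m_0$ through $v$ to $m_4$, and
whose quotient $B/\iota$ is contractible.
\end{proposition}

\begin{proof}
The relator $R_i$ abelianizes to $x_i$, so $B$ is acyclic.

The link of the centre of a pentagon is a 5-cycle, and the link of $m_i$ is
the complete bipartite graph $K_{2,5}$. The link of $v$ has vertices $j^+$
and $j^-$, the initial and terminal ends of $x_j$. The corners of the
pentagons contribute the forty distinct edges
\[
\{j^+,(j+2)^+\},\qquad \{j^-,(j+2)^-\},\qquad
\{j^-,(j+e)^+\}\quad(e=1,2,5).
\]
The vertices of either sign span two disjoint 4-cycles. A triangle with
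vertices of both signs would require two of $1,2,5$ to differ by $\pm2$
modulo 8, which is not the case. So $B$ is flag. The two directions along
$x_0$ are non-adjacent both at $v$ and at $m_0$, so $x_0$ is locally convex.

Define $\iota$ on the loops by $x_i\mapsto x_{3i}^{-1}$. It has order two,
and it sends $R_i$ to the inverse of
\[
x_{3i+1}\,x_{3i+3}^{-1}\,x_{3i+1}^{-1}\,x_{3i+3}\,x_{3i},
\]
a cyclic permutation of $R_{3i}$. It therefore extends to a cubical
involution of $B$. The invariant loops and pentagons are those with $i=0,4$.
Each of these two pentagons is reflected in the axis joining $m_i$ to the
opposite corner, and the two axes form $J$.

Because $v$ is fixed, loops in $B/\iota$ based at its image lift to loops in
$B$. Thus $\pi_1(B/\iota)$ is a quotient of $\pi_1(B)$. In this quotient
$x_0=1$, since the loop $x_0$ is folded onto an arc. If $x_i=1$ then
$R_{i-1}$ gives $x_{i-1}=1$, so $B/\iota$ is simply connected. It is
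2-dimensional and has Euler characteristic $(\chi(B)+\chi(J))/2=1$, so it is
contractible.
\end{proof}

\section{An acyclic triangle}\label{sec:A}

\begin{proposition}\label{prop:A}
There are a finite 3-dimensional flag cubical complex $A'$, a locally convex
2-dimensional subcomplex $A$, and a cubical involution $\tau$ of $A'$ such
that:
\begin{enumerate}
\item $A$ and $A'$ are acyclic, and $A'/\tau$ is contractible;
\item the fixed point set of $\tau$ is $A$ with a tree attached at one point;
\item $A$ contains a circle divided into three locally convex arcs $P$, $Q$
and $S$, where $S$ is a single edge.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be the mapping torus of $\iota$, with its reflection:
\[
M=B\times[-1,1]\,/\,(b,1)\sim(\iota b,-1),\qquad \tau(b,s)=(b,-s).
\]
Its vertex links are suspensions of those of $B$. Hence $M$ is flag, and both
$A=B\times\{0\}$ and the circle $C=\{v\}\times[-1,1]$ are locally convex. The
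circle $C$ has two edges, which $\tau$ exchanges while fixing their ends. The
same is true of $x_0$ and $\iota$. So we can take a second copy $B^*$ of $B$
and glue its loop $x_0$ equivariantly to $C$, matching $v$ with $(v,0)$ and
$m_0$ with $(v,1)$. The result is a flag complex $A'=M\cup_C B^*$ with an
involution $\tau$, in which $A$ is locally convex.

As $H_*(B,v)=0$, the Mayer-Vietoris sequence for the two halves of $M$ gives
$H_*(A',B^*)=H_*(M,C)=0$. Thus $A'$ is acyclic. The quotient $M/\tau$ is the
mapping cylinder of $B\to B/\iota$, so $A'/\tau$ is a union of two
contractible complexes that meet in the arc $C/\tau$. This proves (1).

The fixed point set consists of $A$, the arc $J\times\{1\}$, and the copy of
$J$ in $B^*$. The first two are disjoint, and the third meets each of them in
one point. This proves (2).

The cubes of $A'$ are embedded, so by Lemma~\ref{lem:subdiv} we can make $A'$
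cubical by subdividing it once and rescaling. The locally convex loop $x_0$
of $A$ now has four edges. Take $S$ to be one of them, $Q$ an adjacent one,
and $P$ the union of the other two.
\end{proof}

We name the corners of this triangle
\[
p=P\cap S,\qquad q=Q\cap S,\qquad r=P\cap Q.
\]

\section{Subcomplexes of products}\label{sec:prod}

Let $Z_0,Z_1,\ldots$ be flag cubical complexes with base vertices. Their
\emph{restricted product} $Z$ consists of the sequences $w=(w_i)$ in which
$w_i\in Z_i$ is the base vertex for all but finitely many $i$. It is a
cubical complex, and it is flag because its vertex links are joins of links
in the factors.

\begin{lemma}\label{lem:prod}
Let $T\subseteq Z$ be defined by any family of conditions of the form
\[
w_i\in E\quad\text{or}\quad w_j\in E',
\]
where $i\ne j$ and $E\subseteq Z_i$, $E'\subseteq Z_j$ are locally convex
subcomplexes. Then $T$ is a flag subcomplex of $Z$.
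\end{lemma}

\begin{proof}
Each condition defines a subcomplex. Let $w$ be a vertex of $T$. A finite set
of pairwise adjacent vertices of $\Lk_T(w)$ spans a cube $\prod C_k$ of $Z$
at $w$, all of whose faces at $w$ of dimension at most two lie in $T$. If the
cube is not in $T$, then $C_i\not\subseteq E$ and $C_j\not\subseteq E'$ for
one of the conditions. By local convexity, $C_i$ has a face at $w_i$ of
dimension at most one that is not in $E$, and likewise for $C_j$ and $E'$.
The product of these two faces gives a face at $w$ of dimension at most two
that is not in $T$, a contradiction.
\end{proof}

\section{The main result}\label{sec:main}

Let $X$ be a simplicial complex. For each $i\ge0$ form a \emph{book} $A'_i$
by attaching to the edge $S$ one copy of $A'$, along $S$, for each
$i$-simplex $\sigma$ of $X$. We call that copy the \emph{page} $\sigma$. The
book is flag, and its sub-books are locally convex. It is cubical because
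each cube meets $S$ in a face or not at all. For $E=A,P,Q$, let
$E_i\subseteq A'_i$ be the union of $E\cap S$ and the copies of $E$ in the
pages. Since $E_i$ meets each page in $E$, it is locally convex.

Form the restricted product of the books, with base vertex $p$ in each. The
\emph{support} of a point $w$ is the set of simplices $\sigma$ for which
$w_{\dim\sigma}$ lies in the page $\sigma$ but not in $S$. Define $T_X$ to be
the set of points $w$ such that:
\begin{itemize}
\item[(T1)] the support of $w$ is a chain under inclusion;
\item[(T2)] $w_0\in Q_0$, and for each $i\ge0$, either $w_i\in P_i$ or
$w_{i+1}\in Q_{i+1}$;
\item[(T3)] whenever $i\neq j$, either $w_i\in A_i$ or $w_j$ is a vertex of
$A_j$.
\end{itemize}
Let $\tau$ act on every page of every book as in Proposition~\ref{prop:A}.
This preserves the three conditions, and gives a cubical involution of $T_X$.

\begin{proposition}\label{prop:flag}
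$T_X$ is a flag cubical complex, and so is locally CAT(0).
\end{proposition}

\begin{proof}
Condition (T1) says that for any incomparable simplices $\sigma$ and $\rho$
of distinct dimensions $i$ and $j$, either $w_i$ lies in the sub-book
omitting $\sigma$ or $w_j$ lies in the sub-book omitting $\rho$. The
condition $w_0\in Q_0$ can be written as `$w_0\in Q_0$ or $w_1\in\emptyset$'.
So all the conditions have the form required in Lemma~\ref{lem:prod}. Now
apply Lemma~\ref{lem:gromov}.
\end{proof}

A point of $T_X$ has non-empty support. Otherwise every $w_i$ would lie in
$S$, and (T2) would force $w_0=q$, then $w_1=q$, and so on, whereas $w_i=p$
for large $i$. Let $\eta:A'\to[0,\infty)$ be the distance from $S$, and let
$b_\sigma\in X$ be the barycentre of $\sigma$. Define
\[
t_X(w)=\sum_\sigma\eta(w_{\dim\sigma})\,b_\sigma\Big/
\sum_\sigma\eta(w_{\dim\sigma}),
\]
where $\sigma$ runs over the support of $w$. This is continuous, and
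$t_X\tau=t_X$.

A non-empty finite chain $c$ of simplices of $X$ is a simplex of the
barycentric subdivision. Its inverse image under $t_X$ is the subcomplex
$T_c$ of points with support contained in $c$. Let $F_c\subseteq T_c$ consist
of the points with $w_i\in A_i$ for all $i$; for such points (T3) is vacuous.
By a \emph{slice} in a product we mean a subcomplex in which one coordinate
ranges over the copy of $A$ in a page and the others are fixed at vertices.

\begin{proposition}\label{prop:F}
The complex $F_c$ is finite, acyclic and of dimension $|c|-1$. Its
fundamental group is normally generated by loops in the slices that it
contains. It contains a slice if and only if $|c|\ge3$.
\end{proposition}

\begin{proof}
In $F_c$, the coordinate $w_k$ lies in a single copy of $A$ if $c$ contains a
$k$-simplex, and in $S$ if not. Let $U_k$ be the set of sequences
$(w_0,\ldots,w_k)$ in these spaces that satisfy the parts of (T2) involving
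only $w_0,\ldots,w_k$. Let $V_k\subseteq U_k$ be the subset where
$w_k\in P_k$. Take $U_{-1}$ to be a point and $V_{-1}$ to be empty. According
as $c$ does not or does contain a $k$-simplex, (T2) gives
\begin{align}
U_k&=(U_{k-1}\times q)\cup(V_{k-1}\times S),&
V_k&=V_{k-1}\times p;\label{eq:no}\\
U_k&=(U_{k-1}\times Q)\cup(V_{k-1}\times A),&
V_k&=(U_{k-1}\times r)\cup(V_{k-1}\times P).\label{eq:yes}
\end{align}
The set of points of $F_c$ with $w_i=p$ for all $i>k$ is a copy of $V_k$. By
\eqref{eq:no} these sets stabilize, so $F_c\cong V_k$ for large $k$.

Let $n_k$ be the number of members of $c$ of dimension at most $k$. The
formulae show inductively that
\[
\dim U_k=n_k,\qquad \dim V_k=n_k-1,
\]
with $V_k$ empty exactly when $n_k=0$. They also show that $U_k$ contains a
slice once $n_k\ge2$, and hence that $V_k$ does once $n_k\ge3$. For $|c|\le2$
the dimension of $F_c$ is too small for it to contain a slice.

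Call one of these complexes \emph{good} if it is acyclic and its fundamental
group is normally generated by loops in its slices. We show by induction that
$U_k$ is good and that $V_k$ is good or empty. In case \eqref{eq:no}, $U_k$
deformation retracts to $U_{k-1}\times q$ and $V_k\cong V_{k-1}$. In case
\eqref{eq:yes}, $V_k$ deformation retracts to $U_{k-1}\times r$, and $U_k$ is
acyclic because
\[
H_*(U_k,\,U_{k-1}\times Q)=H_*(V_{k-1}\times A,\,V_{k-1}\times Q)=0.
\]
If $V_{k-1}$ is empty then $U_k=U_{k-1}\times Q$ is good. Otherwise $V_{k-1}$
is connected. Choose a vertex $u$ in it. By van Kampen's theorem,
$\pi_1(U_k)$ is generated by the fundamental groups of $U_{k-1}\times q$ and
of the slice $u\times A$. So $U_k$ is good.
\end{proof}

\begin{proposition}\label{prop:T}
The spaces $T_c$ and $T_c^\tau$ are acyclic, and $T_c/\tau$ is contractible.
The complex $T_c$ is finite, $\dim T_c^\tau=|c|-1$, and $\dim T_c=|c|-1$
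unless $|c|=3$, when $\dim T_c=3$.
\end{proposition}

\begin{proof}
Suppose that $w\in T_c$ has $w_i\notin A_i$. By (T3), every other $w_j$ is a
vertex of $A_j$. Since $w_i\notin P_i\cup Q_i$, condition (T2) holds by
virtue of the other coordinates alone, so $w_i$ can be moved anywhere in its
page without leaving $T_c$. For the same reason, the free coordinate of any
slice in $F_c$ can be moved anywhere in its page. Hence $T_c$ is obtained
from $F_c$ by attaching one copy of $A'$ along each slice.

It follows that $T_c^\tau$ is $F_c$ with a tree attached to each slice, and
that $T_c/\tau$ is $F_c$ with a copy of $A'/\tau$ attached along each slice.
All three spaces are acyclic, since $F_c$, $A$, $A'$ and $A'/\tau$ are.
Attaching the contractible spaces $A'/\tau$ kills the loops in the slices, so
$T_c/\tau$ is simply connected by Proposition~\ref{prop:F}, and therefore
contractible. Finiteness and the dimensions also follow from that
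proposition.
\end{proof}

\begin{proof}[Proof of Theorem A]
After barycentric subdivision of $T_X$, the spaces $T_X^\tau$ and $T_X/\tau$
are CW-complexes, with subcomplexes $T_c^\tau$ and $T_c/\tau$.

Parts (1)--(3) follow from Proposition~\ref{prop:T} by the usual gluing
argument. They hold over each closed simplex $c$ of the barycentric
subdivision of $X$, since a local system is constant on $c$. They then hold
over each finite subcomplex $L$ of the subdivision, by induction on the
number of simplices. Indeed, write $L=L_0\cup_{\partial c}c$ with $c$
maximal, and use the Mayer-Vietoris sequence and the five lemma for (1) and
(3), and the gluing theorem for homotopy equivalences \cite[7.5.7]{Brown} for
(2). Passing to the direct limit, and applying Whitehead's theorem in case
(2), gives the statements for $X$.

The complex $T_X$ is the union of the $T_c$, and each chain lies in any
subcomplex of $X$ that contains its largest member. So (5) and (6) also
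follow from Proposition~\ref{prop:T}.

It remains to prove (4). Let $f:X\to Y$ be injective on each simplex. It
preserves dimensions, chains and barycentres. Send the page $\sigma$ to the
page $f(\sigma)$ by the identity of $A'$. This preserves (T1)--(T3), and
defines a functorial $\tau$-equivariant map $T_f$ that takes cubes
isomorphically to cubes and satisfies $t_YT_f=ft_X$.

If $f$ is injective, $T_f$ identifies $T_X$ with the intersection of $T_Y$
and a product of sub-books. Sub-books are locally convex, so this
intersection is locally convex in $T_Y$.

Now suppose that $f$ is locally injective, and let $w$ be a vertex of $T_X$.
Choose a simplex $\sigma$ in its support and a vertex $x$ of $\sigma$, and
let $K$ be the closed star of $x$ in $X$. Any cube at $w$ lies in some $T_c$
with $\sigma\in c$, and all members of such a chain lie in $K$. Thus
$\Lk_{T_X}(w)=\Lk_{T_K}(w)$. As $f$ is injective on $K$, the previous
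paragraph shows that $T_f$ embeds this link as a full subcomplex of
$\Lk_{T_Y}(T_f(w))$. By Lemma~\ref{lem:gromov}, $T_f$ is a local isometry.
For finite $X$ and $Y$ it is therefore injective on fundamental groups, by
fact (b) of the appendix. The general case follows, because a loop in $T_X$
and a null-homotopy of its image in $T_Y$ lie over finite subcomplexes of $X$
and $Y$.
\end{proof}

\section{Closing remarks}

If the involution is not wanted, then $\iota$, the mapping torus and
condition (T3) can all be omitted. Take $A'=A$ to be the subdivision of $B$.
Conditions (T1) and (T2) then define a locally CAT(0) cubical complex with
the homology and the dimension of $X$.

The arc $J$ runs along the diagonals of two squares. So our $T_X^\tau$,
unlike Leary's, is in general a subcomplex only of the barycentric
subdivision of $T_X$. Theorem~A makes no claim on this point, and $T_X^\tau$
deformation retracts to the cubical subcomplex $\bigcup_cF_c$.

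\appendix
\section{Two facts about cubical complexes}

For a simplicial complex $L$, let $O(L)$ be the union of the positive
orthants spanned by the simplices of $L$ in the real vector space with basis
its vertices, and give $O(L)$ the path metric. This is the Euclidean cone on
the all-right spherical complex $L$. We quote two classical results.
\begin{itemize}
\item[(a)] If $L$ is a finite flag complex then $O(L)$ is CAT(0). See
\cite[4.2.C]{Gromov}, or \cite[II.5.18 and II.3.14]{BH}.
\item[(b)] A local isometry between compact connected locally CAT(0) length
spaces is injective on fundamental groups \cite[II.4.14]{BH}.
\end{itemize}
The first lemma below has no restriction on dimension. Leary proves a global
version in \cite{Leary}. The local version is all that Theorem~A needs, and
it is easier.

\begin{lemma}\label{lem:gromov}
A flag cubical complex is locally CAT(0). A map of flag cubical complexes
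that takes cubes isomorphically to cubes, and embeds each vertex link as a
full subcomplex, is a local isometry.
\end{lemma}

\begin{proof}
If $K$ is a full subcomplex of $L$, coordinate projection is a retraction
$O(L)\to O(K)$ that does not increase lengths. Hence $O(K)$ is isometrically
embedded in $O(L)$.

Let $L$ be flag. By (a), each finite subset of $O(L)$ lies in an
isometrically embedded CAT(0) subspace $O(K)$, with $K$ finite and full. So
$O(L)$ is a geodesic metric space. Its geodesics are unique, since
corresponding points of two geodesics with the same ends lie, together with
those ends, in one such subspace. Thus every geodesic triangle lies in such a
subspace, and $O(L)$ is CAT(0).

Let $x$ be a point of a flag cubical complex, and let $u$ be a vertex of the
smallest cube containing $x$. Identify the open star of $u$ with the part of
$O(\Lk(u))$ where all coordinates are less than 1. The largest coordinate,
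extended by 1 outside the star, is 1-Lipschitz on each cube. So short paths
starting near $x$ stay in the star, and a small ball about $x$ is isometric
to a ball in $O(\Lk(u))$. Such a ball is convex, hence CAT(0). In these
coordinates, a map as in the statement is the inclusion $O(K)\to O(L)$ for a
full subcomplex $K$ of $L$.
\end{proof}

\begin{lemma}\label{lem:subdiv}
If a flag cube complex has embedded cubes, then its cubical subdivision is
cubical and flag. Locally convex subcomplexes remain locally convex.
\end{lemma}

\begin{proof}
In the subdivision, the link of the barycentre of a cube $\kappa$ is the join
of $\dim\kappa$ copies of $S^0$ with the link of $\kappa$. This gives
flagness and local convexity.

The cubes of the subdivision correspond to intervals $[\mu,\nu]$ in the poset
of original cubes, with vertices the barycentres of the members of the
interval. They are embedded. Suppose that $[\mu,\nu]$ and $[\mu',\nu']$ meet.
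Their common members are the common faces of $\nu$ and $\nu'$ that contain
$\mu$ and $\mu'$. There is a smallest of these, the face of $\nu$ spanned by
$\mu$ and $\mu'$. There is also a largest, because $\nu$ and $\nu'$ determine
two simplices in the simplicial link of a vertex of $\mu$, and these have a
largest common face, possibly empty. So the intersection is an interval, that
is, a single common face.
\end{proof}

\end{document}
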